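\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation and conventions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\intv}[1]{\llbracket #1\rrbracket}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
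\newcommand{\Leb}{\operatorname{Leb}}

\title{Directed polymers and the KPZ exponent\\ to first order in $1/d$ via moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2cm}

\begin{abstract}
We study directed polymers on $\Z^d$ with exponential weights at low or zero temperature. KPZ scaling predicts that the moment Lyapunov exponent of order $p$ exceeds its linear part by $p^{1/\chi_d}$, where $\chi_d$ is the fluctuation exponent. We prove that in the window $p=1-y/d$, with $1\ll y\leqslant\frac1{20}\log d$, the exponent read off from this relation lies between $(1-o(1))/(d\log 4)$ and $(1+o(1))/(d\log 2)$. The lower constant is $0.72\ldots$, whereas the Wolf--Kert\'esz formula predicts $1/2$ and a finite upper critical dimension predicts $0$. The proof expresses the moments through a resolvent built from volumes of cyclohedra, and bounds its logarithmic singularity by a covering inequality and by a continuation of the volume polynomials. The limit $p\to0$ at fixed $d$ is not treated.
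\end{abstract}

\tableofcontents

\section{Introduction}

A directed polymer is a random walk whose law is reweighted by the energy it collects from a random environment. When the disorder is strong, the free energy of a polymer of length $n$ in $d$ spatial dimensions is expected to fluctuate on a scale $n^{\chi_d}$. The exponent $\chi_d$ should be shared by all models in the Kardar--Parisi--Zhang (KPZ) class. Its value $\chi_1=1/3$ is known for solvable models such as exponential last passage percolation \cite{Joh}. It can also be read from the moments: the Lyapunov exponent of order $p$ differs from a linear function by a multiple of $p^3$ \cite{Kar}.

In dimension $d=2$, the onset of strong disorder is described by the Critical Stochastic Heat Flow of Caravenna, Sun and Zygouras \cite{CSZ}. Surendranath \cite{Sur} recently proved that a class of continuous-time polymers converges to this flow, using the characterization of Tsai \cite{Tsai} and the resolvent method of Gu, Quastel and Tsai \cite{GQT}. There the temperature is tuned in a critical window, and the limiting moments are built from a resolvent with a logarithmic denominator. The window covers a bounded number of correlation times, so it gives no access to $\chi_2$.

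No value of $\chi_d$ is known for $d\geqslant2$, and the predictions already disagree at leading order in $1/d$. Write $\chi_d\approx c/d$. The formula $\chi_d=1/(2d+1)$ of Wolf and Kert\'esz \cite{WK} has $c=1/2$. The formula $1/(d+2)$ of Kim and Kosterlitz \cite{KK} has $c=1$, and the formula $7/(8d+13)$ of Oliveira \cite{Oli} has $c=7/8$. The bounds proposed by Lapas, Gomes-Filho and Oliveira \cite{LGO} force $c=1/2$. Field-theoretic and mode-coupling arguments \cite{LK,CM} predict that $\chi_d$ vanishes above a finite dimension, so that $c=0$, while a real-space scheme \cite{CMP} finds no such dimension. The survey \cite{LGO} describes the lack of a controlled expansion at strong disorder.

In this paper, we carry out such an expansion to first order. As in \cite{Sur}, we work with moments in a critical window and obtain a resolvent with a logarithmic denominator. Our window is in the order of the moment, the temperature is fixed, and the small parameter is $1/d$. The coefficient of the logarithm plays the role of $c$, and we show that it lies between $1/\log4$ and $1/\log2$.

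We mention some related work. The polymer on a tree was solved by Derrida and Spohn \cite{DS}. Cook and Derrida \cite{CD} expanded the free energy around this solution in powers of $1/d$; see also \cite{PS}. Ben Arous and Kivimae \cite{BAK} treat Gaussian environments with $d\to\infty$ and find diffusive behavior for short-range correlations, which concerns the zeroth order. The max-stability of Gumbel weights, which we use repeatedly, was exploited for mean-field polymers by Brunet and Derrida \cite{BD} and by Comets, Quastel and Ram\'irez \cite{CQR}. On the combinatorial side we use the cyclic rearrangement argument of Spitzer \cite{Spi}, generalized permutohedra \cite{Edm,Pos}, and an inequality of Ruozzi \cite{Ruo} for graph covers.

\subsection{The model and main results}

Fix a finite set $A\subset\Z$ with $|A|\geqslant2$. A \emph{path} of length $n$ is a sequence $\pi=(\pi_0,\ldots,\pi_n)$ in $\Z^d$ with $\pi_0=0$ and $\pi_i-\pi_{i-1}\in A^d$. The environment is an i.i.d.\ family $\{\omega(i,x)\}$, and the weight of a path is $W(\pi)\coloneqq\sum_{i=1}^n\omega(i,\pi_i)$.

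\begin{assumption}
For all $w\in\R$, we have $1-\exp(-e^{-w})\leqslant\P(\omega>w)\leqslant e^{-w}$.
\end{assumption}

Thus $\omega$ lies stochastically between a standard Gumbel variable and a standard exponential variable, and both are allowed. Fix $\beta\in(1,\infty]$ and set
\[
F_n\coloneqq\frac1\beta\log\sum_{\pi}e^{\beta W(\pi)}\quad(\beta<\infty),\qquad F_n\coloneqq\max_\pi W(\pi)\quad(\beta=\infty).
\]
For $d=1$, $A=\{0,1\}$, $\beta=\infty$ and exponential weights, this is the point-to-line version of the model in \cite{Joh}. Let $p\in(0,1)$. By the Markov property and Jensen's inequality, the sequences $\E F_n$ and $\log\E e^{pF_n}$ are superadditive. Hence the limits
\[
\gamma_d\coloneqq\lim_{n\to\infty}\frac{\E F_n}{n},\qquad \Lambda_d(p)\coloneqq\lim_{n\to\infty}\frac1n\log\E e^{pF_n}
\]
exist and equal the corresponding suprema. They are finite because $e^{pF_n}\leqslant\sum_\pi e^{pW(\pi)}$. Our object of study is the excess
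\[
\Delta_d(p)\coloneqq\Lambda_d(p)-p\gamma_d\geqslant0 .
\]
Tilting by $e^{pF_n}$ should first be felt at the length $n$ for which $pn^{\chi_d}\approx1$, and $\Delta_d(p)$ should be the inverse of this length. KPZ scaling therefore predicts $\Delta_d(p)=p^{1/\chi_d+o(1)}$ as $p\to0$. When $0<\Delta_d(p)<1$, we define the \emph{effective exponent}
\[
\chi_d(p)\coloneqq\frac{\log p}{\log\Delta_d(p)} .
\]
We can now state the main result.

\begin{theorem}\label{thm:main}
Let $y_d\to\infty$ with $y_d\leqslant\frac1{20}\log d$, and let $p_d\coloneqq1-y_d/d$. Then $0<\Delta_d(p_d)<1$ for large $d$, and
\[
\frac1{\log4}\ \leqslant\ \liminf_{d\to\infty}\,d\,\chi_d(p_d)\ \leqslant\ \limsup_{d\to\infty}\,d\,\chi_d(p_d)\ \leqslant\ \frac1{\log2}.
\]
\end{theorem}

The two constants are $0.7213\ldots$ and $1.4426\ldots$. They do not depend on the step set, the temperature or the law of $\omega$. At this order, the theorem rules out the values $c=0$ and $c=1/2$, and it is consistent with $c=7/8$ and $c=1$.

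The proof goes through an exact description of the window. Let $h_k$ be the Shannon entropy of a sum of $k$ independent uniform elements of $A$, so that $h_1=\log|A|$. Set
\[
a(k)\coloneqq h_{k+1}-h_1,\qquad k\geqslant0 .
\]
Writing $u(I)\coloneqq\sum_{i\in I}u_i$, define the polytope
\[
\cC_n(x)\coloneqq\Big\{u\in\R^{\Z/n\Z}:\ \sum_iu_i=x,\ \ u(I)\geqslant-a(|I|)\ \text{ for every arc $I$ with }|I|<n\Big\},
\]
which is a deformation of the cyclohedron when $x\geqslant0$. Let $C_n(x)$ be its $(n-1)$-dimensional volume, computed after deleting one coordinate, with $C_1(x)\coloneqq1$. Put $C_n\coloneqq C_n(0)$.

\begin{proposition}\label{prop:window}
The limit $\rho\coloneqq\lim_nC_n^{1/n}$ exists in $(0,\infty)$, and for each $y>0$ there is a unique $D(y)>0$ such that
\begin{equation}\label{eq:D}
\sum_{n=1}^\infty\frac{C_n}{n\rho^n}\,e^{-nD(y)}=y .
\end{equation}
As $d\to\infty$, uniformly for $1\leqslant y\leqslant\log d$,
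\[
\gamma_d=d\log|A|+\log d+\log\rho+O(d^{-1/10}),\qquad \Delta_d(1-y/d)=D(y)+O(d^{-1/10}).
\]
\end{proposition}

The polytopes appear for the following reason. Between two points of a typical path that enclose $k$ of its sites, there are about $\exp(d(kh_1-a(k)))$ alternative routes. The best of them collects a weight close to the logarithm of this number. If we write the weights on the path as $d(h_1+u_i)$, then the path is optimal essentially when $u(I)\geqslant-a(|I|)$ for all intervals $I$. Theorem~\ref{thm:main} is then a statement about the decay of $D(y)$, which is the main work of the paper.

\begin{remark}
Theorem~\ref{thm:main} is a first-order statement. It covers lengths $1/\Delta_d(p)$ up to a small power of $d$, whereas $\chi_d$ itself requires $p\to0$ at fixed $d$. We do not prove that the two regimes have the same coefficient, so the conjectures on $\chi_d$ quoted above are not disproved. We also do not prove that $d\,\chi_d(p_d)$ converges.
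\end{remark}

\begin{notation}
We write $\intv{n}\coloneqq\{1,\ldots,n\}$, and $[z^n]f(z)$ for the coefficient of $z^n$ in $f$. The symbols $\vee$ and $\wedge$ denote coordinatewise maximum and minimum. Constants $c$, $C$ and those implicit in $O(\cdot)$ depend only on $A$ and $\beta$. For $u\in\R^n$ we put $H_0\coloneqq0$ and $H_j\coloneqq u_1+\cdots+u_j$. The map $u\mapsto(H_1,\ldots,H_n)$ preserves volume, and we use both sets of coordinates.
\end{notation}

Section~\ref{sec:resolvent} describes the limiting resolvent and bounds its singularity. Section~\ref{sec:moments} proves the convergence of the moments. Section~\ref{sec:free} treats the free energy and completes the proofs of Proposition~\ref{prop:window} and Theorem~\ref{thm:main}.

\section{The limiting resolvent}\label{sec:resolvent}

This section is deterministic, and its goal is the following estimate.

\begin{proposition}\label{prop:sing}
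As $y\to\infty$, we have $4^{-y+o(y)}\leqslant D(y)\leqslant2^{-y+o(y)}$.
\end{proposition}

We first record the properties of $a$ that we need. The increment $h_{k+1}-h_k$ is the mutual information between a sum of $k+1$ steps and the first step. It is non-increasing in $k$ by the data processing inequality \cite{KV}. The discrete entropic central limit theorem \cite{GK} states that $h_k-\frac12\log k$ converges for any nondegenerate lattice law of finite variance. Finally, $h_2<2h_1$, since a sum of two steps does not determine their order. Therefore
\begin{equation}\label{eq:a}
\begin{gathered}
a(0)=0,\qquad a(1)<h_1,\qquad a\text{ is concave and strictly increasing},\\
a(k)-\tfrac12\log k\ \text{ converges as }k\to\infty .
\end{gathered}
\end{equation}

\subsection{Decomposition at records}

Define the sets
\begin{align*}
\cA_n&\coloneqq\{u\in\R^n:\ H_i-H_j\leqslant a(j-i)\text{ for }0\leqslant i<j\leqslant n\},\\
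\cB_n&\coloneqq\{u\in\cA_n:\ H_i\leqslant H_n\text{ for all }i\},\qquad
\cE_n\coloneqq\{u\in\cA_{n-1}:\ H_i\leqslant0\text{ for all }i\}.
\end{align*}
Let $M_n$ be the volume of $\cE_n\subset\R^{n-1}$, with $M_1\coloneqq1$. Set
\[
M(z)\coloneqq\sum_{n\geqslant1}M_nz^n,\qquad Z_n(y)\coloneqq\int_{\cB_n}e^{-yH_n}\,\d u .
\]

\begin{lemma}\label{lem:ladder}
For $n\geqslant1$ and $x,y>0$,
\[
Z_n(y)=[z^n]\,\frac{y}{y-M(z)},\qquad C_n(x)=\frac nx\,[z^n]\,e^{xM(z)} .
\]
\end{lemma}

\begin{proof}
Call $l\in\intv n$ a \emph{record} if $H_l\geqslant H_i$ for all $i<l$. Constraints that end at a record hold automatically. Constraints that straddle a record are redundant, because for $i<l<j$ the constraint between $l$ and $j$ gives
\begin{equation}\label{eq:straddle}
H_i-H_j\leqslant H_l-H_j\leqslant a(j-l)\leqslant a(j-i).
\end{equation}
Cut an element of $\cB_n$ at its records. Up to a null set, the pieces are unconstrained by each other, and a piece of length $m$ consists of an element of $\cE_m$ and a non-negative overshoot. The overshoots add up to $H_n$. Hence the part of $\cB_n\cap\{H_n=x\}$ with exactly $k$ records has volume
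\begin{equation}\label{eq:krecords}
\frac{x^{k-1}}{(k-1)!}\,[z^n]M(z)^k .
\end{equation}
Integrating against $e^{-yx}$ and summing over $k$ gives the first identity.

For the second, extend $u\in\cC_n(x)$ periodically, so that $H_{j+n}=H_j+x$ for $j\in\Z$. Since $x>0$, the set of $l\in\Z$ with $H_l\geqslant H_i$ for all $i<l$ is non-empty and $n$-periodic. Let $k(u)$ be the number of its elements in a period. By \eqref{eq:straddle}, the elements of $\cC_n(x)$ for which $0$ belongs to this set are exactly those of $\cB_n\cap\{H_n=x\}$, and for them $k(u)$ is the number of records. Rotations of $\Z/n\Z$ preserve volume. So $C_n(x)$ is the sum over $k$ of $n/k$ times \eqref{eq:krecords}, which is the claim.
\end{proof}

The second identity remains true for some negative $x$. For $n\geqslant2$, let
\[
x_n\coloneqq\min_{k+l=n-2}\big(2a(n-1)-a(k)-a(l)\big).
\]
By concavity, the minimum is attained when $|k-l|\leqslant1$. So \eqref{eq:a} gives $x_n>0$ and $x_n\to\log2$.

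\begin{lemma}\label{lem:poly}
On $[-x_n,\infty)$, the function $C_n(x)$ equals the polynomial $\frac nx[z^n]e^{xM(z)}$. In particular, $C_n=nM_n$.
\end{lemma}

\begin{proof}
For $S\subsetneq\Z/n\Z$, let $f_x(S)$ be the sum of $a(|K|)$ over the maximal arcs $K$ of $S$. Let $f_x(\Z/n\Z)\coloneqq-x$. Then $-\cC_n(x)$ is the base polytope
\[
\{v:\ v(S)\leqslant f_x(S)\text{ for all $S$, with equality for }S=\Z/n\Z\}.
\]
We claim that $f_x$ is submodular for $x\geqslant-x_n$. Let $j\notin S$, and suppose first that $S\cup\{j\}$ is a proper subset. If $k,l\geqslant0$ are the lengths of the arcs of $S$ on the two sides of $j$, then
\[
f_x(S\cup\{j\})-f_x(S)=a(k+l+1)-a(k)-a(l).
\]
By concavity, this is non-increasing in $k$ and $l$, and hence in $S$. When $S$ misses only $j$ and one other point, it equals $a(n-1)-a(k)-a(l)$ with $k+l=n-2$. When $S$ misses only $j$, the increment is $-x-a(n-1)$. The latter is at most the former when $x\geqslant-x_n$, which proves the claim.

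By Edmonds' greedy formula \cite{Edm}, the support function of the base polytope of a submodular function is linear in that function. Thus, for $x,x'\geqslant-x_n$ and $\theta\in[0,1]$, we have the Minkowski decomposition
\[
\cC_n((1-\theta)x+\theta x')=(1-\theta)\,\cC_n(x)+\theta\,\cC_n(x').
\]
By Minkowski's theorem on mixed volumes, $C_n(x)$ is a polynomial on $[-x_n,\infty)$. Lemma~\ref{lem:ladder} identifies it.
\end{proof}

\begin{lemma}\label{lem:logconvex}
The ratio $M_{n+1}/M_n$ is non-decreasing and converges to some $\rho\in(0,\infty)$.
\end{lemma}

\begin{proof}
We use the continuous four functions theorem \cite[Theorem 2.1]{KR}. It states that if non-negative functions on $\R^m$ satisfy $f_1(\xi)f_2(\xi')\leqslant f_3(\xi\vee\xi')f_4(\xi\wedge\xi')$, then $\int f_1\int f_2\leqslant\int f_3\int f_4$. Work in the $H$ coordinates, in which each $\cE_n$ is closed under $\vee$ and $\wedge$. For $\xi\in\R^{n-1}$, set
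\begin{align*}
f_1(\xi)&\coloneqq\Leb\{s:(s,\xi)\in\cE_{n+1}\},& f_2(\xi)&\coloneqq\Leb\{t:(\xi,t)\in\cE_{n+1}\},\\
f_3(\xi)&\coloneqq\mathbf 1_{\cE_n}(\xi),& f_4(\xi)&\coloneqq\Leb\{(s,t):(s,\xi,t)\in\cE_{n+2}\}.
\end{align*}
Suppose that $(s,\xi)$ and $(\xi',t)$ lie in $\cE_{n+1}$. Then $\xi\vee\xi'\in\cE_n$, because the constraints involving $H_0$ are lower bounds that $\xi'$ already satisfies. Also $(0,\xi',t)\in\cE_{n+2}$, so that $(s,\xi\wedge\xi')=(s,\xi)\wedge(0,\xi')\in\cE_{n+1}$. Lowering earlier coordinates preserves the constraints that end at $t$, so $(s,\xi\wedge\xi',t)\in\cE_{n+2}$. This verifies the hypothesis, and we obtain $M_{n+1}^2\leqslant M_nM_{n+2}$.

The limit of the ratios is at least $M_2=a(1)>0$. It is finite because $\cC_n(0)$ lies in the simplex $\{u_i\geqslant-a(1),\ \sum_iu_i=0\}$, whose volume is $(na(1))^{n-1}/(n-1)!$.
\end{proof}

In particular $C_n^{1/n}\to\rho$. Introduce
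\[
m_n\coloneqq M_n\rho^{-n},\qquad \kappa_n\coloneqq C_n\rho^{-n}=nm_n,\qquad \cM(\lambda)\coloneqq\sum_{n\geqslant1}m_ne^{-\lambda n}\quad(\lambda>0).
\]
By Lemma~\ref{lem:logconvex}, $m_n$ is non-increasing. By Lemma~\ref{lem:ladder}, the Laplace transform of $\rho^{-n}Z_n(y)$ is $y/(y-\cM(\lambda))$. This is the resolvent of our problem, and equation~\eqref{eq:D} says that its pole is at $\lambda=D(y)$. We next show that $\cM(\lambda)$ is of order $\log(1/\lambda)$.

\subsection{Lower bound on the singularity}

We confine the cyclic sequences to a strip. Let $L_n(w)$ be the volume of the set of $H\in[0,w]^{\Z/n\Z}$ such that $H_i-H_{i+\ell}\leqslant a(\ell)$ for all $i$ and all $1\leqslant\ell<n$. Integrating over a common shift of all the coordinates gives
\[
L_n(w)=\int_{\cC_n(0)}\big(w-(\max H-\min H)\big)_+\,\d u,
\]
and $\max H-\min H\leqslant a(n)$ on $\cC_n(0)$. Hence $f_n(w)\coloneqq\rho^{-n}L_n(w)$ is non-decreasing and $\kappa_n$-Lipschitz, and
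\begin{equation}\label{eq:fbounds}
\kappa_n\,(w-a(n))_+\leqslant f_n(w)\leqslant\kappa_nw .
\end{equation}

\begin{lemma}\label{lem:cover}
For all $k,n\geqslant1$ and $w>0$, we have $f_{kn}(w)\leqslant f_n(w)^k$.
\end{lemma}

\begin{proof}
We use Ruozzi's theorem \cite[Theorem 4.1]{Ruo}. Consider a model with $\{0,1\}$-valued variables whose weight is a product of log-supermodular factors, and let $Z$ be its partition function. The theorem states that the model induced on any $k$-fold cover of the factor graph has partition function at most $Z^k$.

Fix $0<\delta<a(1)$ and restrict $H$ to $\delta\Z\cap[0,w]$. Encode it by the variables $\sigma_{i,r}\coloneqq\mathbf 1\{H_i\geqslant r\delta\}$ for $1\leqslant r\leqslant w/\delta$. The admissible configurations are those that satisfy
\[
\sigma_{i,r+1}\leqslant\sigma_{i,r}\qquad\text{and}\qquad\sigma_{i,\,r+\lfloor a(\ell)/\delta\rfloor}\leqslant\sigma_{i+\ell,\,r}\quad(1\leqslant\ell<n)
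\]
whenever the indices are in range. Each factor $\mathbf 1\{\sigma\leqslant\sigma'\}$ is the indicator of a sublattice, so it is log-supermodular. The same constraints with $i\in\Z/kn\Z$, still with $\ell<n$, form a $k$-fold cover. They are a subset of the constraints that define $L_{kn}(w)$. So the number of lattice points for period $kn$ is at most the $k$-th power of the number for period $n$. Multiply by $\delta^{kn}$ and let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\kappa_n\geqslant c(\log n)^{-2}$ for $n\geqslant3$, and
\[
\liminf_{\lambda\to0}\frac{\cM(\lambda)}{\log(1/\lambda)}\geqslant\frac1{\log4}.
\]
\end{lemma}

\begin{proof}
Take $k=2$ and $w=a(2n)+1$ in Lemma~\ref{lem:cover}. By \eqref{eq:fbounds}, we get $\kappa_{2n}\leqslant(1+a(2n))^2\kappa_n^2$. Iterate this bound and use $\kappa_N^{1/N}\to1$. The result is
\[
\log\kappa_n\geqslant-\sum_{i\geqslant1}2^{1-i}\log\big(1+a(2^in)\big)\geqslant-2\log\log n-C,
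\]
which is the first claim.

Let $w_n$ be the smallest $w$ with $f_n(w)=1/2$. With $k=\lceil\log n\rceil$, Lemma~\ref{lem:cover} and \eqref{eq:fbounds} give $f_n(a(kn)+1)\geqslant\kappa_{kn}^{1/k}$. By the first claim, this exceeds $1/2$ for large $n$. Thus
\[
w_n\leqslant a(kn)+1=\big(\tfrac12+o(1)\big)\log n .
\]
On the other hand, $f_{2n}(w_n)\leqslant1/4$ by Lemma~\ref{lem:cover}, while $f_{2n}(w_{2n})=1/2$. Since $f_{2n}$ is $\kappa_{2n}$-Lipschitz,
\[
w_{2n}-w_n\geqslant\frac1{4\kappa_{2n}} .
\]
Fix $r\geqslant1$ and sum this inequality along $n=r,2r,4r,\ldots$. As $J\to\infty$,
\[
\sum_{j=1}^J\frac1{\kappa_{r2^j}}\leqslant4w_{r2^J}\leqslant(\log4+o(1))J,\qquad\text{and so}\qquad\sum_{j=1}^J\kappa_{r2^j}\geqslant\frac{(1-o(1))J}{\log4}
\]
by the Cauchy--Schwarz inequality.

Now fix $K\geqslant1$. The intervals $((r-1)2^j,r2^j]$ with $K<r\leqslant2K$ and $j\geqslant1$ are disjoint. Since $m_n$ is non-increasing, its sum over such an interval is at least $2^jm_{r2^j}=\kappa_{r2^j}/r$. Therefore
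\[
\sum_{n\leqslant K2^{J+1}}m_n\geqslant\frac{(1-o(1))J}{\log4}\sum_{r=K+1}^{2K}\frac1r .
\]
The last sum tends to $\log2$ as $K\to\infty$. It follows that $\liminf_N(\log N)^{-1}\sum_{n\leqslant N}m_n\geqslant1/\log4$. To finish, use $\cM(\lambda)\geqslant e^{-\theta}\sum_{n\leqslant\theta/\lambda}m_n$ and let $\theta\to0$ after $\lambda\to0$.
\end{proof}

\subsection{Upper bound on the singularity}

\begin{lemma}\label{lem:upper}
We have $\displaystyle c_+\coloneqq\limsup_{\lambda\to0}\frac{\cM(\lambda)}{\log(1/\lambda)}\leqslant\frac1{\log2}$.
\end{lemma}

\begin{proof}
For $x>0$ and $0\leqslant t<1$, let $\varphi_x(t)\coloneqq\exp(-xM(t/\rho))$. By Lemma~\ref{lem:lower}, $\varphi_x(t)\to0$ as $t\to1$. We have $[t]\varphi_x=-x/\rho$, and by Lemma~\ref{lem:poly},
\begin{equation}\label{eq:sign}
[t^n]\varphi_x(t)=-\frac{x\,C_n(-x)}{n\rho^n}\leqslant0\qquad\text{whenever }n\geqslant2\text{ and }x\leqslant x_n .
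\end{equation}
First take $x=\inf_nx_n>0$. Then $\varphi_x$ is concave and positive with $\varphi_x(0)=1$, so $\varphi_x(t)\geqslant1-t$. This shows that $c_+<\infty$.

Suppose that $c_+>1/\log2$, and choose $x<\log2$ with $1<xc_+<2$. Since $x_n\to\log2$, equation~\eqref{eq:sign} shows that $\varphi_x$ is a polynomial minus a series with non-negative coefficients. Hence $\varphi_x'$ has a limit in $[-\infty,\infty)$ at $t=1$, and $\varphi_x''$ is bounded above. As $xc_+>1$, the ratio $\varphi_x(t)/(1-t)$ tends to $0$ along some sequence $t\to1$. So the limit of $\varphi_x'$ is $0$. The upper bound on $\varphi_x''$ now gives $\varphi_x(t)\leqslant C(1-t)^2$. This means $xc_+\geqslant2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sing}]
The function $\cM$ is continuous and strictly decreasing, with $\cM(\infty)=0$ and, by Lemma~\ref{lem:lower}, $\cM(0+)=\infty$. So $\cM(D(y))=y$, which is \eqref{eq:D}, has a unique solution, and $D(y)$ decreases to $0$ as $y\to\infty$. The bounds are Lemmas~\ref{lem:lower} and~\ref{lem:upper} at $\lambda=D(y)$.
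\end{proof}

We close the section with the bounds on $Z_n(y)$ that are used later. Put
\[
P(y)\coloneqq\log\rho+D(y).
\]

\begin{lemma}\label{lem:renewal}
For all $n$ and $y$, we have $Z_n(y)\leqslant e^{nP(y)}$. If $d$ is large and $1\leqslant y\leqslant\log d$, then there is $n\in[d^2,d^3]$ with $Z_n(y)\geqslant e^{nP(y)}/(2d^3)$.
\end{lemma}

\begin{proof}
By \eqref{eq:D}, the numbers $m_ne^{-nD(y)}/y$ form a probability distribution on the positive integers. By Lemma~\ref{lem:ladder}, $Z_n(y)e^{-nP(y)}$ is the probability that the renewal process with these gaps visits $n$. This gives the first claim.

For the second, Proposition~\ref{prop:sing} gives $D(y)\geqslant D(\log d)\geqslant d^{-3/2}$. If the process misses $[d^2,d^3]$, then one of its first $d^2$ gaps exceeds $d^3-d^2$. As $m_n\leqslant m_1$, this has probability at most $d^2m_1\sum_{n>d^3-d^2}e^{-nd^{-3/2}}$, which is less than $1/2$ for large $d$.
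\end{proof}

\section{Convergence of the moments}\label{sec:moments}

In this section and the next, $d$ is large and
\[
\eps\coloneqq d^{-1/4},\qquad 1\leqslant y\leqslant\log d,\qquad p\coloneqq1-y/d .
\]
We write $\bar F_n$, $\bar\Lambda_d$ and $\bar\gamma_d$ for the model with Gumbel weights and $\beta=\infty$. By our assumption and a monotone coupling, $F_n$ is at least $\bar F_n$ and at most the free energy with exponential weights. It is therefore enough to prove lower bounds for the first model and upper bounds for the second. The aim of this section is the following.

\begin{lemma}\label{lem:moments}
Uniformly in $y$, we have $\Lambda_d(p)=pdh_1+\log d+P(y)+O(d^{-1/4}\log^2d)$.
\end{lemma}

\subsection{Detours}

Let $G$ denote a standard Gumbel variable, so that $\E e^{\lambda G}=\Gamma(1-\lambda)$ for $\lambda<1$. If $G_x$ are finitely many independent copies and $c_x\in\R$, then
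\begin{equation}\label{eq:maxstable}
\max_x(c_x+G_x)\overset{\text{law}}{=}G+\log\sum_xe^{c_x}.
\end{equation}
The next lemma is a variant of a bound of Hazan and Jaakkola \cite{HJ}.

\begin{lemma}\label{lem:HJ}
Let $\Gamma\subset(\Z^d)^k$ be finite and non-empty, and let $T\coloneqq\max_{x\in\Gamma}\sum_{i=1}^k\omega(i,x_i)$. Then $\P(T\leqslant\log|\Gamma|-t)\leqslant e^{-t}$.
\end{lemma}

\begin{proof}
We may assume that the weights are Gumbel. We prove $|\Gamma|\,\E e^{-T}\leqslant1$ by induction on $k$, the case $k=0$ being trivial. Let $\Gamma_x$ be the set of continuations of the first coordinate $x$, and let $T_x$ be the corresponding maximum over the layers $2,\ldots,k$. By \eqref{eq:maxstable} and the convexity of $s\mapsto1/s$,
\[
|\Gamma|\,\E e^{-T}=\E\Big(\sum_x\frac{|\Gamma_x|}{|\Gamma|}\,\frac{e^{T_x}}{|\Gamma_x|}\Big)^{-1}\leqslant\sum_x\frac{|\Gamma_x|}{|\Gamma|}\,|\Gamma_x|\,\E e^{-T_x}\leqslant1 .\qedhere
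\]
\end{proof}

Let $\pi$ be a uniformly random path of length $n\leqslant d^3$, independent of the environment. For an interval $I\subset\intv n$, a \emph{detour over $I$} is a path that agrees with $\pi$ outside $I$ and differs from $\pi$ at every time in $I$. Let $T_I$ be the largest weight that a detour collects during $I$, with $T_I\coloneqq-\infty$ if there is none. It depends only on $\pi$ and on the weights off $\pi$.

\begin{lemma}\label{lem:detour}
Each of the following holds with probability at least $1-\exp(-d^{2/5})$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all intervals $I$ with $n\notin I$, we have $T_I\geqslant d\,(|I|h_1-a(|I|)-\eps)$.
\item Suppose that the weights are Gumbel, and that $g\in[0,\eps d/4]$ satisfies $\bar\Lambda_d(p)\leqslant p(dh_1+g)$. Then for all intervals $I$,
\[
T_I\leqslant|I|(dh_1+g)+\eps d-d\,a(|I|)\,\mathbf 1\{n\notin I\}.
\]
\end{enumerate}
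\end{lemma}

\begin{proof}
There are at most $d^6$ intervals. So it suffices to bound the failure probability for a single interval $I=[i,j]$ by $C\exp(-c\sqrt d/\log^2d)$. Put $k\coloneqq|I|$.

Suppose that $j<n$. Let $N(x)$ be the number of paths of length $k+1$ that end at $x$, and let $X\coloneqq\pi_{j+1}-\pi_{i-1}$. Then $\log N(X)=d(k+1)h_1-\sum_{r=1}^dY_r$. Here $e^{-Y_r}$ is the probability that the one-dimensional walk is at $X_r$ at time $k+1$. The $Y_r$ are i.i.d.\ and non-negative with mean $h_{k+1}$. Also $\P(Y_r>t)\leqslant Cd^3e^{-t}$, since $X_r$ takes at most $Cd^3$ values. By Bernstein's inequality, outside an event of probability $2\exp(-c\eps^2d/\log^2d)$,
\begin{equation}\label{eq:count}
\big|\log N(X)-d\,(kh_1-a(k))\big|\leqslant\eps d/4 .
\end{equation}

(a) Given $\pi$, let $\pi'$ be uniform among the $N(X)$ paths that agree with $\pi$ outside $I$. Fix $l\in I$ and one of the $d$ coordinates. Exchanging the steps $l$ and $l+1$ of $\pi'$ in this coordinate preserves its law given $\pi$. The exchange moves $\pi'_l$ when the two steps differ, which has probability at least $1/2$. So $\pi'_l$ and $\pi_l$ differ in this coordinate with probability at least $1/4$. The coordinates are independent, whence $\P(\pi'_l=\pi_l)\leqslant(3/4)^d$. By Markov's inequality, there are at least $N(X)/2$ detours outside an event of probability $2k(3/4)^d$. Now apply Lemma~\ref{lem:HJ} with $t=\eps d/4$, together with \eqref{eq:count}.

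(b) By superadditivity, $\E e^{p\bar F_k}\leqslant e^{pk(dh_1+g)}$ for every $k$. If $j=n$, then $T_I$ is bounded by a copy of $\bar F_k$, and Markov's inequality gives the claim.

If $j<n$, let $U(x)$ be the largest weight collected at the times $1,\ldots,k$ by a path that is at $x$ at time $k+1$. Then $T_I$ is bounded by a copy of $U(X)$, with $X$ independent of $U$. We have $\P(X=x)=e^{-d(k+1)h_1}N(x)$. Applying \eqref{eq:maxstable} to the last layer and then Jensen's inequality,
\[
\E e^{p\bar F_{k+1}}=\Gamma(1-p)\,\E\Big(\sum_xe^{U(x)}\Big)^p\geqslant e^{pd(k+1)h_1}\,\E e^{p(U(X)-\log N(X))}.
\]
Hence $U(X)\leqslant\log N(X)+(k+1)g+\eps d/4$ outside an event of probability $e^{-p\eps d/4}$. We conclude by \eqref{eq:count} and $g\leqslant\eps d/4$.
\end{proof}

\subsection{The upper bound}

Here the weights are exponential. Let $\mu(\pi)\coloneqq e^{\beta(W(\pi)-F_n)}$ be the polymer measure. For $\beta=\infty$, let $\mu(\pi)$ be the indicator that $\pi$ is the maximizer. In both cases,
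\[
e^{pF_n}=\sum_\pi e^{pW(\pi)}\mu(\pi)^{1-p/\beta}.
\]
Let $N\coloneqq\lceil d^{1/4}\rceil$ and $n=BN$, and split $\intv n$ into $B$ consecutive blocks of length $N$. Let $V_b\geqslant0$ be the largest gain $(T_I-\sum_{l\in I}\omega(l,\pi_l))_+$ over the intervals $I$ in block $b$ that omit the last time of the block. Detours over such intervals in different blocks can be taken simultaneously. Therefore
\[
\mu(\pi)^{1-p/\beta}\leqslant\exp\Big(-\eta\sum_{b=1}^BV_b\Big),\qquad\eta\coloneqq(\beta-1)\wedge1 .
\]
Different blocks use disjoint sets of steps and of layers. So, by independence and translation invariance,
\[
\E e^{pF_n}\leqslant\Big(e^{dh_1N}\,\E e^{pW(\pi)-\eta V_1}\Big)^B,
\]
where $\pi$ is now a uniformly random path of length $N$. We integrate over the weights on $\pi$, writing them as $d(h_1+u_l)$. This gives
\begin{equation}\label{eq:block}
\Lambda_d(p)\leqslant pdh_1+\log d+\frac1N\log\E\int_{[-h_1,\infty)^N}e^{-yH_N-\eta V_1}\,\d u .
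\end{equation}

Without the factor $e^{-\eta V_1}$, the integral is at most $e^{yh_1N}=\exp(O(d^{1/4}\log d))$. So the event on which Lemma~\ref{lem:detour}(a) fails contributes at most $\exp(-d^{1/3})$. Outside this event, $V_1\geqslant\eps d$ as soon as $u(I)<-a(|I|)-2\eps$ for some interval $I\subset\intv{N-1}$. Such $u$ also contribute at most $\exp(-d^{1/3})$. The remaining $u$ satisfy $(u_l+2\eps)_{l<N}\in\cA_{N-1}$, and they contribute at most
\[
\frac{e^{yh_1}}y\,e^{2\eps yN}\int_{\cA_{N-1}}e^{-yH_{N-1}}\,\d u .
\]
Appending any $u_N\geqslant a(N)$ to an element of $\cA_{N-1}$ produces an element of $\cB_N$. The last integral is therefore at most $ye^{ya(N)}Z_N(y)$. By Lemma~\ref{lem:renewal}, and since $e^{NP(y)}\geqslant\rho^N\gg\exp(-d^{1/3})$, the expectation in \eqref{eq:block} is at most
\[
2\exp\big(y(h_1+a(N))+2\eps yN+NP(y)\big).
\]
This proves the upper bound in Lemma~\ref{lem:moments}. Since $1/p=1+O(d^{-1}\log d)$ and $\log\rho\leqslant P(y)\leqslant P(1)$, it also implies
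\begin{equation}\label{eq:g}
\Lambda_d(p)\leqslant p\,(dh_1+g),\qquad\text{where}\quad g\coloneqq\log d+P(y)+d^{-1/5}.
\end{equation}

\subsection{The lower bound}

Now the weights are Gumbel and $\beta=\infty$. By \eqref{eq:g}, Lemma~\ref{lem:detour}(b) applies with this value of $g$. For $n\leqslant d^3$, let $\cB_n^\eps$ be the set of $v\in\R^n$ such that, for every interval $I\subset\intv n$,
\[
v(I)\geqslant2\eps-a(|I|)\,\mathbf 1\{n\notin I\}.
\]

\begin{lemma}\label{lem:plant}
For every $n\leqslant d^3$ and every measurable $\phi\geqslant0$,
\[
\E\,\phi(\bar F_n)\geqslant\frac12\,(de^{-g})^n\int_{\cB_n^\eps}\phi\big(n(dh_1+g)+d\,v(\intv n)\big)\,e^{-d\,v(\intv n)}\,\d v .
\]
\end{lemma}

\begin{proof}
The maximizer is almost surely unique. So, with $\pi$ uniformly random,
\[
\E\,\phi(\bar F_n)=e^{dh_1n}\,\E\big[\phi(W(\pi))\,\mathbf 1\{\pi\text{ is the maximizer}\}\big].
\]
Write the weights on $\pi$ as $w_l=dh_1+g+dv_l$. They are independent of the event in Lemma~\ref{lem:detour}(b). On this event, if $v\in\cB_n^\eps$, then $\sum_{l\in I}w_l>T_I$ for every $I$. Any other path differs from $\pi$ on a union of maximal intervals, and on each of them it follows a detour. Hence $\pi$ is the maximizer.

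For $v\in\cB_n^\eps$, we have $w_l\geqslant d(h_1-a(1))\geqslant cd$ by \eqref{eq:a}. So the joint density $\prod_le^{-w_l}\exp(-e^{-w_l})$ is $(1-o(1))\prod_le^{-w_l}$. Changing variables from $w$ to $v$ completes the proof.
\end{proof}

Take $n$ as in the second part of Lemma~\ref{lem:renewal}, and $\phi(s)=e^{ps}$. Adding $2\eps$ to every coordinate maps $\cB_n$ into $\cB_n^\eps$. Hence
\[
\E e^{p\bar F_n}\geqslant\frac12\,d^ne^{pdh_1n}\,e^{-(1-p)gn}\,e^{-2\eps yn}\,\frac{e^{nP(y)}}{2d^3}.
\]
We have $\bar\Lambda_d(p)\geqslant n^{-1}\log\E e^{p\bar F_n}$, $n\geqslant d^2$ and $(1-p)g=O(d^{-1}\log^2d)$. This gives the lower bound and completes the proof of Lemma~\ref{lem:moments}.

\section{Convergence of the free energy}\label{sec:free}

It remains to locate $\gamma_d$. We use the moment bound at the edge of the window and the following concentration estimate, whose constants do not depend on $d$.

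\begin{lemma}\label{lem:conc}
There is $c>0$ such that $\P(\bar F_n\geqslant\E\bar F_n+\theta n)\leqslant e^{-c\theta^2n}$ for all $d$, all $n$ and all $\theta\in(0,1]$.
\end{lemma}

\begin{proof}
Let $\E_i$ denote integration over the weights in layer $i$. By \eqref{eq:maxstable}, given all the other layers, $\bar F_n-\E_i\bar F_n$ has the law of $G-\E G$. Reveal the layers one at a time. The $i$-th martingale increment of $\bar F_n$ is the conditional expectation of $\bar F_n-\E_i\bar F_n$ given the first $i$ layers. By Jensen's inequality, its conditional moment generating function at $\lambda\in[0,1/2]$ is at most $\E e^{\lambda(G-\E G)}\leqslant e^{C\lambda^2}$. The Chernoff bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:window}]
The statements about $\rho$ and $D(y)$ were proved in Section~\ref{sec:resolvent}. To estimate $\gamma_d$, take $y=\log d$. Then $D(y)\leqslant d^{-1/2}$ by Proposition~\ref{prop:sing}, so that
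\[
g=\log d+\log\rho+d^{-1/5}+O(d^{-1/2}).
\]
Jensen's inequality and \eqref{eq:g} give $\gamma_d\leqslant\Lambda_d(p)/p\leqslant dh_1+g$.

For the lower bound, let $n=d^2$ and $\eps'\coloneqq2\eps/a(1)$. Consider the set of $v\in\R^n$ such that
\[
(v_1,\ldots,v_{n-1})\in(1-\eps')\,\cE_n\qquad\text{and}\qquad1\leqslant v(\intv n)\leqslant2 .
\]
If $n\notin I$, such a $v$ satisfies $v(I)\geqslant-(1-\eps')a(|I|)\geqslant2\eps-a(|I|)$. If $n\in I$, then $v(I)\geqslant1$. So this set lies in $\cB_n^\eps$. Its volume is $(1-\eps')^{n-1}M_n$, and $M_n\geqslant\rho^n/n^2$ by Lemma~\ref{lem:lower}. Lemma~\ref{lem:plant} now gives
\[
\P\big(\bar F_n\geqslant n(dh_1+g)\big)\geqslant\frac{e^{-2d}}{2n^2}\,\big((1-\eps')\,\rho\,d\,e^{-g}\big)^n\geqslant\exp(-2nd^{-1/5}).
\]
Comparing this with Lemma~\ref{lem:conc}, we obtain $\E\bar F_n\geqslant n(dh_1+g-Cd^{-1/10})$. Since $\gamma_d\geqslant\bar\gamma_d\geqslant\E\bar F_n/n$, the expansion of $\gamma_d$ follows.

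Finally, let $1\leqslant y\leqslant\log d$ be arbitrary. Subtracting $p\gamma_d$ from the expansion in Lemma~\ref{lem:moments} yields
\[
\Delta_d(p)=D(y)+(1-p)(\log d+\log\rho)+O(d^{-1/10})=D(y)+O(d^{-1/10}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $y_d\leqslant\frac1{20}\log d$ and $\frac1{20}\log4<\frac1{10}$. So Proposition~\ref{prop:sing} gives $D(y_d)\gg d^{-1/10}$, and Proposition~\ref{prop:window} gives $\Delta_d(p_d)=(1+o(1))D(y_d)$. Using Proposition~\ref{prop:sing} once more,
\[
(\log2-o(1))\,y_d\leqslant\log\frac1{\Delta_d(p_d)}\leqslant(\log4+o(1))\,y_d .
\]
As $d\log(1/p_d)=(1+o(1))y_d$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BAK} G.~Ben Arous and P.~Kivimae. \emph{Wandering exponents and the free energy of the high-dimensional elastic polymer}. arXiv:2605.05631 (2026).

\bibitem{BD} \'E.~Brunet and B.~Derrida. \emph{Exactly soluble noisy traveling-wave equation appearing in the problem of directed polymers in a random medium}. Phys. Rev. E 70 (2004), 016106.

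\bibitem{CSZ} F.~Caravenna, R.~Sun and N.~Zygouras. \emph{The critical 2d stochastic heat flow}. Invent. Math. 233 (2023), 325--460.

\bibitem{CMP} C.~Castellano, M.~Marsili and L.~Pietronero. \emph{Nonperturbative renormalization of the Kardar--Parisi--Zhang growth dynamics}. Phys. Rev. Lett. 80 (1998), 3527--3530.

\bibitem{CM} F.~Colaiori and M.~A. Moore. \emph{Upper critical dimension, dynamic exponent, and scaling functions in the mode-coupling theory for the Kardar--Parisi--Zhang equation}. Phys. Rev. Lett. 86 (2001), 3946--3949.

\bibitem{CQR} F.~Comets, J.~Quastel and A.~F. Ram\'irez. \emph{Last passage percolation and traveling fronts}. J. Stat. Phys. 152 (2013), 419--451.

\bibitem{CD} J.~Cook and B.~Derrida. \emph{Directed polymers in a random medium: $1/d$ expansion and the $n$-tree approximation}. J. Phys. A 23 (1990), 1523--1554.

\bibitem{DS} B.~Derrida and H.~Spohn. \emph{Polymers on disordered trees, spin glasses, and traveling waves}. J. Stat. Phys. 51 (1988), 817--840.

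\bibitem{Edm} J.~Edmonds. \emph{Submodular functions, matroids, and certain polyhedra}. In: Combinatorial Structures and their Applications, Gordon and Breach (1970), 69--87.

\bibitem{GK} L.~Gavalakis and I.~Kontoyiannis. \emph{Entropy and the discrete central limit theorem}. Stochastic Process. Appl. 170 (2024), 104294.

\bibitem{GQT} Y.~Gu, J.~Quastel and L.-C. Tsai. \emph{Moments of the 2D SHE at criticality}. Probab. Math. Phys. 2 (2021), 179--219.

\bibitem{HJ} T.~Hazan and T.~Jaakkola. \emph{On the partition function and random maximum a-posteriori perturbations}. Proc. 29th International Conference on Machine Learning (2012).

\bibitem{Joh} K.~Johansson. \emph{Shape fluctuations and random matrices}. Comm. Math. Phys. 209 (2000), 437--476.

\bibitem{KV} V.~A. Kaimanovich and A.~M. Vershik. \emph{Random walks on discrete groups: boundary and entropy}. Ann. Probab. 11 (1983), 457--490.

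\bibitem{Kar} M.~Kardar. \emph{Replica Bethe ansatz studies of two-dimensional interfaces with quenched random impurities}. Nuclear Phys. B 290 (1987), 582--602.

\bibitem{KR} S.~Karlin and Y.~Rinott. \emph{Classes of orderings of measures and related correlation inequalities.~I}. J. Multivariate Anal. 10 (1980), 467--498.

\bibitem{KK} J.~M. Kim and J.~M. Kosterlitz. \emph{Growth in a restricted solid-on-solid model}. Phys. Rev. Lett. 62 (1989), 2289--2292.

\bibitem{LGO} L.~C. Lapas, M.~S. Gomes-Filho and F.~A. Oliveira. \emph{Chasing the KPZ exponents}. arXiv:2611.26166 (2026).

\bibitem{LK} M.~L\"assig and H.~Kinzelbach. \emph{Upper critical dimension of the Kardar--Parisi--Zhang equation}. Phys. Rev. Lett. 78 (1997), 903--906.

\bibitem{Oli} T.~J. Oliveira. \emph{Kardar--Parisi--Zhang universality class in $(d+1)$-dimensions}. Phys. Rev. E 106 (2022), L062103.

\bibitem{PS} G.~Parisi and F.~Slanina. \emph{On the $1/D$ expansion for directed polymers}. arXiv:cond-mat/9712208 (1997).

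\bibitem{Pos} A.~Postnikov. \emph{Permutohedra, associahedra, and beyond}. Int. Math. Res. Not. (2009), 1026--1106.

\bibitem{Ruo} N.~Ruozzi. \emph{The Bethe partition function of log-supermodular graphical models}. Advances in Neural Information Processing Systems 25 (2012); arXiv:1202.6035.

\bibitem{Spi} F.~Spitzer. \emph{A combinatorial lemma and its application to probability theory}. Trans. Amer. Math. Soc. 82 (1956), 323--339.

\bibitem{Sur} S.~Surendranath. \emph{Continuous-time directed polymers to the Critical SHF via moments}. arXiv:2608.11603 (2026).

\bibitem{Tsai} L.-C. Tsai. \emph{Stochastic heat flow by moments}. arXiv:2410.14657.

\bibitem{WK} D.~E. Wolf and J.~Kert\'esz. \emph{Surface width exponents for three- and four-dimensional Eden growth}. Europhys. Lett. 4 (1987), 651--656.

\end{thebibliography}

\end{document}
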